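\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mto}{\multimap}

\begin{document}
\title[Complete Morse relations for discrete dynamical systems]{A complete system of Morse relations in the Conley index theory for discrete multivalued dynamical systems}
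\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morse equation compares the dimensions of Conley indices, but in discrete time an index also carries an automorphism. We prove a Morse equation for the Jordan forms of these automorphisms, valid for multivalued maps and partially ordered Morse decompositions. It is equivalent to an explicit system of linear inequalities of Horn type. For linear orderings, coefficients in a prime field and indices vanishing in degree zero, we prove that there are no other relations.
\end{abstract}
\maketitle

\section{Introduction}
A dynamical system known only through samples or numerical enclosures is represented by a multivalued map, which may have no continuous selector. The Conley index is available for such maps (cf.\ \cite{KM95,BM2016,BMMP2020}). A typical computation produces a Morse decomposition $\{M_1,\dots,M_n\}$ of an isolated invariant set $S$, with an index attached to each set. One then wants to know how these indices constrain each other, and which connecting orbits they force.

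The classical answer is the Morse equation
\begin{equation}\label{eq:classical}
\sum_{i=1}^n p(t,M_i)=p(t,S)+(1+t)Q(t),
\end{equation}
in which $p$ is the Poincar\'e series of the index and $Q$ has nonnegative integer coefficients. It is due to Conley and Zehnder \cite{CZ84} for flows, to Rybakowski and Zehnder \cite{RZ85} for semiflows, and to Franks \cite{Fr82} and Mrozek \cite{M91} in discrete time. Batko \cite[Theorem 5.2]{B2022} extended it to discrete multivalued dynamical systems.

In discrete time the index is a graded vector space with an automorphism, and \eqref{eq:classical} ignores the automorphism. Eigenvalues enter the inequalities of Franks for zeta functions \cite{Fr75}. For single valued systems the whole automorphism enters the discrete versions \cite{BD99,Ri99} of Franzosa's connection matrix \cite{Fz89}; see also \cite{V2026}, where indices are treated as modules over a polynomial ring. Such results provide an algebraic model of a given decomposition. To our knowledge, no criterion is known for deciding which collections of indices can occur. The underlying algebraic problem has been solved in two cases. For indices concentrated in one degree it is the extension problem for modules of finite length, settled by Green and Klein (cf.\ \cite{Kl68,Fu2000}). For $n=2$ it concerns one long exact sequence, for which Chindris \cite{Ch2008} found inequalities of Horn type.

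Our goal is to determine all relations between the indices, for any number of Morse sets and degrees. For an irreducible polynomial $\pi$, let $\lambda^q(S)$ be the partition which lists the sizes of the Jordan blocks belonging to $\pi$ in degree $q$ of the index of $S$. Write $\lambda\in\mu\otimes\nu$ if the Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$ is positive. We prove in Theorem \ref{thm:Morse} that, for any admissible partial ordering, there are partitions $\eta_i^q$ and $\kappa_{ij}^q$ such that
\begin{equation}\label{eq:main}
\lambda^q(M_i)\in\eta_i^q\otimes\bigotimes_{j>i}\kappa_{ij}^q\otimes\bigotimes_{j<i}\kappa_{ji}^{q-1},
\qquad
\lambda^q(S)\in\bigotimes_i\eta_i^q .
\end{equation}
Counting boxes in \eqref{eq:main} gives \eqref{eq:classical}. Eliminating $\eta$ and $\kappa$ gives a recursively defined system of linear Morse inequalities for the sizes of Jordan blocks.

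Theorem \ref{thm:complete} is the converse. For a linear ordering, which is the setting of \eqref{eq:classical}, every finite dimensional collection of indices over a prime field which satisfies \eqref{eq:main} and vanishes in degree zero is realized, even by a single valued map. The restriction on the degree cannot be dropped. For an ordering which is not linear, no system of linear inequalities is complete.

We assume that the Morse sets have indices of finite type. We show that this always holds on Euclidean neighborhood retracts, and that without some such assumption even \eqref{eq:classical} is false.

We borrow several ideas. Instead of building index filtrations we use the unstable set with its intrinsic topology, as Robbin and Salamon \cite{RS88} did for flows and diffeomorphisms. The use of open and proper maps in that step is close to \cite{Mo2021}. The inequalities come from a theorem of Baldoni, Vergne and Walter \cite{BVW} on quivers, which builds on the saturation theorem of Derksen and Weyman \cite{DW}. Schubert conditions over a field of fractions were applied to submodules in \cite{BDL}.

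Section \ref{sec:prelim} collects the definitions and the algebraic results that we quote. In Section \ref{sec:unstable} we express the index through the unstable set and decompose this set along the Morse sets. Section \ref{sec:pairs} extends connection matrix pairs to multivalued maps. The Morse equation is proved in Section \ref{sec:Morse} and its converse in Section \ref{sec:complete}.

\section{Preliminaries}\label{sec:prelim}
Fix a field $\KK$. We write $H^*$ for the Alexander--Spanier cohomology with coefficients in $\KK$, and $H_c^*$ for its version with compact supports. The latter is contravariant for proper maps and covariant for open inclusions, and $H^*(P_1,P_2)=H_c^*(P_1\setminus P_2)$ for compact pairs (cf.\ \cite{Br}).

Let $X$ be a locally compact metric space. As in \cite{BM2016,B2022}, we assume that $F\colon X\mto X$ is \emph{determined by a morphism}. This means that $F(x)=\tau(\rho^{-1}(x))$ for given continuous maps $\rho,\tau\colon\Gamma\to X$ on a Hausdorff space $\Gamma$, where $\rho$ is proper and has nonempty $\KK$-acyclic fibers. If $F$ is upper semicontinuous with compact acyclic values, one takes for $\Gamma$ its graph.

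A \emph{solution} is a map $\sigma$ from an interval in $\ZZ$ to $X$ with $\sigma(k+1)\in F(\sigma(k))$. It is \emph{full} if it is defined on $\ZZ$. Its sets of limit points at $-\infty$ and $+\infty$ are denoted by $\alpha(\sigma)$ and $\omega(\sigma)$. Pointwise limits of solutions are solutions. The union of the images of all full solutions in $N$ is denoted by $\Inv N$. If $N$ is compact and $S=\Inv N\subset\Int N$, then $S$ is an \emph{isolated invariant set} with \emph{isolating neighborhood} $N$.

A \emph{weak index pair} in $N$ is a pair $P$ of compact sets $P_2\subset P_1\subset N$ with
\[
F(P_k)\cap N\subset P_k\quad(k=1,2),\qquad S\subset\Int(P_1\setminus P_2),\qquad P_1\setminus P_2\subset\Int N .
\]
The remaining axiom of \cite{BM2016} follows from these by \cite[Lemma 4.1]{B2022}. Weak index pairs exist by \cite[Theorem 4.12]{BM2016}. Let $T_N(P)$ be the pair obtained by adding $X\setminus\Int N$ to both sets. The inclusion $i_P\colon P\to T_N(P)$ and the map $\rho\colon\rho^{-1}(P)\to P$ induce isomorphisms in cohomology, and $\tau$ maps $\rho^{-1}(P)$ to $T_N(P)$. The \emph{index map} is $I_P:=(\rho^*)^{-1}\tau^*(i_P^*)^{-1}$. It induces an injective endomorphism of
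\[
\overline H{}^*(P):=H^*(P)\Big/\bigcup_k\ker I_P^k .
\]
The \emph{Conley index} $C^*(S)$ is the Leray reduction (cf.\ \cite{M90,BM2016}), that is, the intersection of the images of all powers of this endomorphism, with the induced automorphism. We put $p(t,S):=\sum_q\dim C^q(S)\,t^q$.

We say that $S$ is \emph{of finite type} if $\overline H{}^q(P)$ is finite dimensional for every $q$. In this case $C^*(S)=\overline H{}^*(P)$. By Theorem \ref{thm:unstable} below, the condition does not depend on $P$.

\begin{defn}[cf.\ {\cite[Definition 3.1]{B2022}}]
A family $\{M_i\mid i\in\PP\}$ of pairwise disjoint isolated invariant subsets of $S$, indexed by a finite poset, is a \emph{Morse decomposition} of $S$ if every full solution $\sigma$ in $S$ either lies in one $M_i$, or satisfies $\alpha(\sigma)\subset M_j$ and $\omega(\sigma)\subset M_i$ for some $i<j$.
\end{defn}
An ordering with this property is called \emph{admissible}. In the smallest one, denoted by $\le_F$, we have $i<_Fj$ exactly when a chain of connecting solutions leads from $M_j$ to $M_i$. A set $I\subset\PP$ is an \emph{upper set} if $i\in I$ and $i<j$ imply $j\in I$.

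We turn to algebra. A partition $\lambda$ has parts $\lambda(1)\ge\lambda(2)\ge\dots$, padded with zeros, and size $|\lambda|=\sum_k\lambda(k)$. We write $\lambda\in\mu_1\otimes\dots\otimes\mu_r$ if the Schur function $s_\lambda$ occurs in $s_{\mu_1}\cdots s_{\mu_r}$. This product is commutative and associative, and the empty product contains only the empty partition. The relation implies $|\lambda|=\sum_a|\mu_a|$ and $\mu_a(k)\le\lambda(k)$.

Let $R$ be a discrete valuation ring with uniformizer $\pi$. The module $\bigoplus_kR/\pi^{\lambda(k)}R$ is said to have \emph{type} $\lambda$. The length of a module is denoted by $\ell$.

\begin{thm}[Green, Klein; cf.\ \cite{Kl68,Fu2000}]\label{thm:GK}
A module of type $\lambda$ has a filtration with successive quotients of types $\mu_1,\dots,\mu_r$ if and only if $\lambda\in\mu_1\otimes\dots\otimes\mu_r$.
\end{thm}

We regard a vector space with an endomorphism as a $\KK[z]$-module. If $S$ is of finite type and $\pi\in\KK[z]$ is monic and irreducible, we denote by $\lambda^q_\pi(S)$ the type of the $\pi$-primary component of $C^q(S)$ over $\KK[z]_{(\pi)}$. These partitions determine the Conley index up to isomorphism.

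Let $G$ be a finite simple bipartite graph with vertex classes $U$ and $V$.

\begin{defn}
A family of partitions $(\lambda_w)_{w\in U\cup V}$ is \emph{balanced on $G$} if one can assign partitions $\kappa_e$ to the edges so that $\lambda_w\in\bigotimes_{e\ni w}\kappa_e$ for every vertex $w$.
\end{defn}

Given a set $J=\{J(1)<J(2)<\dots\}$, we say that a subspace $W$ is \emph{in position $J$} with respect to a basis $b_1,b_2,\dots$ if $\dim W=|J|$ and $\dim(W\cap\langle b_1,\dots,b_{J(a)}\rangle)\ge a$ for all $a\le|J|$. A family of sets $J_w\subset\{1,\dots,m_w\}$ is \emph{intersecting} for the dimensions $(m_w)$ if, for any linear maps $\Phi_{vu}\colon\CC^{m_u}\to\CC^{m_v}$ attached to the edges $uv$, where $u\in U$ and $v\in V$, there are subspaces $W_w$ in positions $J_w$ with respect to the standard bases such that $\Phi_{vu}W_u\subset W_v$.

\begin{thm}[cf.\ {\cite[Theorem 1.5]{BVW}}]\label{thm:BVW}
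For partitions $\lambda_w$ with at most $m$ nonzero parts the following are equivalent:
\begin{itemize}
\item[(i)] $(\lambda_w)$ is balanced on $G$;
\item[(ii)] $\sum_{u\in U}|\lambda_u|=\sum_{v\in V}|\lambda_v|$, and every family $(J_w)$ which is intersecting for the dimensions $m_w=m$ satisfies
\begin{equation}\label{eq:Horn}
\sum_{u\in U}\sum_{k\in J_u}\lambda_u(k)\le\sum_{v\in V}\sum_{k\in J_v}\lambda_v(m+1-k);
\end{equation}
\item[(iii)] there are complex $m\times m$ matrices $D_e$ such that $\sum_{e\ni u}D_e^*D_e$ has spectrum $\lambda_u$ for $u\in U$, and $\sum_{e\ni v}D_eD_e^*$ has spectrum $\lambda_v$ for $v\in V$.
\end{itemize}
Moreover, $(J_w)$ is intersecting for $(m_w)$ if and only if
\[
\sum_w\sum_{a=1}^{|L_w|}\bigl(J_w(L_w(a))-a\bigr)\ge\sum_{\text{edges }uv}|L_u|\,(m_v-|L_v|)
\]
for all families $(L_w)$ which are intersecting for $(|J_w|)$.
\end{thm}

This is the cited theorem for the quiver with arrows from $U$ to $V$, and for the highest weight equal to $\lambda_u$ at $u$ and dual to $\lambda_v$ at $v$. By the Cauchy formula, (i) says that this weight occurs in the coordinate ring of the space of representations. The family of full sets is always intersecting, so the last assertion generates all the inequalities \eqref{eq:Horn} by a finite recursion.

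\section{Morse decompositions and unstable sets}\label{sec:unstable}
Let $N$ be an isolating neighborhood of $S$.

\begin{lem}\label{lem:long}
For every neighborhood $O$ of $S$ there is an $l\in\NN$ such that $\sigma(l)\in O$ for all solutions $\sigma\colon[0,2l]\to N$.
\end{lem}
\begin{proof}
Otherwise a diagonal argument gives a full solution in $N$ through a point outside $\Int O$.
\end{proof}

For $a\in\ZZ\cup\{-\infty\}$ let $\Omega_a$ be the space of sequences $\gamma=(\gamma_k)$ in $\Gamma$, indexed by the integers $k\ge a$, such that $\tau(\gamma_k)=\rho(\gamma_{k+1})$. It carries the product topology. Put $x_k=x_k(\gamma):=\rho(\gamma_k)$. On finite sequences, deleting the last term is a pullback of $\rho$, so it is proper with acyclic fibers. Hence, for $a\in\ZZ$, the map $x_a\colon\Omega_a\to X$ is proper. By the Vietoris--Begle theorem and the continuity of cohomology,
\begin{equation}\label{eq:VB}
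x_a^*\colon H_c^*(E)\to H_c^*(x_a^{-1}(E))
\end{equation}
is an isomorphism for every locally compact $E\subset X$.

The sets $\cW_b(N):=\{\gamma\in\Omega_{-\infty}\mid x_k\in N\text{ for all }k\le b\}$ are compact, and they increase as $b$ decreases.

\begin{defn}
The \emph{unstable set} of $S$ is $\cW(S):=\bigcup_{b\in\ZZ}\cW_b(N)$ with the direct limit topology.
\end{defn}
By Lemma \ref{lem:long} this space does not depend on $N$. The shift $(\theta\gamma)_k:=\gamma_{k+1}$ is a homeomorphism of $\cW(S)$.

\begin{thm}\label{thm:unstable}
The space $\cW(S)$ is locally compact and Hausdorff, and the interiors of the sets $\cW_b(N)$ cover it. For every weak index pair $P$ in $N$,
\[
H_c^*(\cW(S))\cong\varinjlim\bigl(H^*(P)\xrightarrow{I_P}H^*(P)\xrightarrow{I_P}\cdots\bigr),
\]
and $\theta^*$ corresponds to $I_P$. In particular, $S$ is of finite type if and only if every $H_c^q(\cW(S))$ is finite dimensional, and then $C^*(S)\cong(H_c^*(\cW(S)),\theta^*)$.
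\end{thm}
\begin{proof}
Put $E:=P_1\setminus P_2$. Positive invariance of $P_1$ and $P_2$ in $N$ gives the following property.
\begin{equation}\label{eq:convex}
\text{A solution in $N$ which starts in $P_1$ and ends outside $P_2$ lies in $E$.}
\end{equation}
For $b\in\ZZ$ and $-\infty\le a\le b$ set
\[
U_{a,b}:=\{\gamma\in\Omega_a\mid x_k\in E\text{ for }a\le k\le b\}.
\]
If $a<b$, then $U_{a,b}$ is open in $U_{a,b-1}$, because it is defined there by the condition $x_b\in\Int N\setminus P_2$. If $a'<a$, then the truncation $U_{a',b}\to U_{a,b}$ is proper, because by \eqref{eq:convex} the conditions $x_k\in E$ for $k<a$ may be replaced by $x_k\in P_1$. Since $U_{b,b}=x_b^{-1}(E)$ is locally compact, so are all these spaces.

Lemma \ref{lem:long} with $O=E$ yields $U_{-\infty,b}\subset\cW_b(N)\subset U_{-\infty,b-l}$. Therefore $\cW(S)$ is the increasing union of its open subspaces $U_{-\infty,b}$. This proves the first assertion.

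For $a<b$, the preimage of $U_{a,b}$ in $U_{a-1,b-1}$ is $U_{a-1,b}$. Thus truncations and open inclusions make the groups $H_c^*(U_{a,b})$, for integers $a\le b$, into a direct system. Letting first $a$ and then $b$ tend to $-\infty$, we see by continuity that its limit is $H_c^*(\cW(S))$.

The terms with $a=b$ are cofinal, and \eqref{eq:VB} identifies each of them with $H^*(P)$. By the definition of the index map, $x_a^*I_P=x_{a+1}^*(i_P^*)^{-1}$, where $x_{a+1}$ is viewed as a map of pairs $x_a^{-1}(P)\to T_N(P)$. The difference of the two sets of $T_N(P)$ is $E$, and its preimage under this map is $U_{a,a+1}$. Hence $I_P$ corresponds to the transition map
\[
H_c^*(U_{a+1,a+1})\to H_c^*(U_{a,a+1})\to H_c^*(U_{a,a}).
\]
This gives the isomorphism. If $\psi_a\colon H^*(P)\to H_c^*(\cW(S))$ is the canonical map from the term $(a,a)$, then $x_a\circ\theta=x_{a+1}$ implies $\theta^*\psi_a=\psi_{a+1}=\psi_aI_P$.

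Finally, $\overline H{}^q(P)$ embeds in the direct limit, and equals it when it is finite dimensional.
\end{proof}

\begin{prop}\label{prop:ENR}
If $X$ is a Euclidean neighborhood retract, then every isolated invariant set is of finite type, and its index has finite total dimension.
\end{prop}
\begin{proof}
We keep $E$ and $l$ from the preceding proof. Let $B_2$ be the set of initial points of solutions $\sigma\colon[0,2l]\to N$, and $B_1$ the set of initial points of those with $\sigma([0,l])\not\subset\Int N$. Both sets are compact. Since $\sigma(l)\in E$, property \eqref{eq:convex} gives $B_k\cap P_k=\emptyset$. Choose a compact pair $K$ with $P_k\subset\Int K_k$ and $K_k\cap B_k=\emptyset$ for $k=1,2$. Put
\[
O:=\{\gamma\in\Omega_0\mid x_0\in K_1,\ x_0,\dots,x_{2l}\in N,\ x_{2l}\notin P_2\}.
\]
On $O$ we have $x_0,\dots,x_l\in\Int N$ and $x_l,\dots,x_{2l}\in E$. Hence $O$ is open in $x_0^{-1}(K_1\setminus K_2)$, the map $x_{2l}\colon O\to E$ is proper, and $O\cap x_0^{-1}(P_1)=U_{0,2l}$. It follows that $I_P^{2l}$ is the composition
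\[
H_c^*(E)\to H_c^*(O)\to H^*(x_0^{-1}(K))\cong H^*(K)\to H^*(P).
\]
Let $r$ retract an open subset of a Euclidean space onto $X$. There is a compact polyhedral pair between $P$ and $r^{-1}(K)$, and the inclusion $P\to K$ factors through it. Thus $I_P^{2l}$ has finite rank.
\end{proof}

Now let $\{M_i\mid i\in\PP\}$ be a Morse decomposition of $S$. Choose pairwise disjoint isolating neighborhoods $N_i\subset N$ of the Morse sets.

\begin{lem}\label{lem:return}
There are open neighborhoods $O_i\subset N_i$ of the sets $M_i$ with the following property. If a solution in $N$ starts in $O_j$ and ends in $O_i$, then either $i<j$, or $i=j$ and the solution lies in $N_j$.
\end{lem}
\begin{proof}
By compactness it suffices to prove the following claim: if solutions $\sigma_\nu\colon[0,l_\nu]\to N$ are not contained in $N_j$, and their initial and final points converge to points of $M_j$ and $M_i$ respectively, then $i<j$. We use induction on $j\in\PP$.

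Let $k_\nu$ be the first time at which $\sigma_\nu$ is outside $N_j$. After passing to a subsequence, $k_\nu\ge1$, each of the sequences $k_\nu$ and $l_\nu-k_\nu$ is constant or tends to infinity, and $\sigma_\nu(k_\nu+\cdot)$ converges pointwise. If the limit has a first point, prolong it backward in $M_j$. If it has a last point, prolong it forward in $M_i$. We obtain a full solution $\sigma$ in $N$, hence in $S$, with $\sigma(k)\in N_j$ for $k<0$ and $\sigma(0)\notin M_j$. Therefore $\alpha(\sigma)\subset M_j$ and $\omega(\sigma)\subset M_{j'}$ for some $j'<j$.

If $j'=i$, we are done. Otherwise $l_\nu-k_\nu\to\infty$, and along a subsequence there are times $m_\nu\le l_\nu$ such that $\sigma_\nu(m_\nu)$ converges to a point of $M_{j'}$. For large $\nu$ the restriction of $\sigma_\nu$ to $[m_\nu,l_\nu]$ ends in $N_i$, so it is not contained in $N_{j'}$. By induction $i<j'<j$.
\end{proof}

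\begin{prop}\label{prop:strata}
The spaces $\cW(M_i)$ are topological subspaces of $\cW(S)$ and form a partition of it. For every upper set $I$, the set $\cW_I:=\bigcup_{i\in I}\cW(M_i)$ is open.
\end{prop}
\begin{proof}
The sets $\cW(M_i)$ are disjoint, and their inclusions in $\cW(S)$ are continuous. Take $\gamma\in\cW(S)$ and $b$ such that $\cW_b(N)$ is a neighborhood of $\gamma$. The $\alpha$-limit set of $(x_k)$ is compact and contains a full solution in $N$, so it meets some $M_i$. Thus $x_k\in O_i$ for arbitrarily negative $k$. Fix $c\le b$ with $x_c\in O_i$. Lemma \ref{lem:return} gives $\gamma\in\cW_c(N_i)\subset\cW(M_i)$.

The set $O:=\{\gamma'\in\cW_b(N)\mid x_c(\gamma')\in O_i\}$ is a neighborhood of $\gamma$. Let $\gamma'\in O\cap\cW(M_j)$. By Lemma \ref{lem:long}, $x_k(\gamma')\in O_j$ for all sufficiently negative $k$. By Lemma \ref{lem:return}, either $j>i$, or $j=i$ and $\gamma'\in\cW_c(N_i)$. This proves that the sets $\cW_I$ are open. It also shows that $\cW_c(N_i)$ is a neighborhood of $\gamma$ in the topology induced on $\cW(M_i)$ from $\cW(S)$. The two topologies agree on this compact set, so the inclusion is an embedding.
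\end{proof}

\section{Connection matrix pairs}\label{sec:pairs}
The following notion is modeled on \cite{Ri99}.

\begin{defn}
A \emph{connection matrix pair} over $\PP$ consists of endomorphisms $\Delta$ and $A$, of degrees $1$ and $0$, of a nonnegatively graded space $H=\bigoplus_{i\in\PP}H(i)$ which is finite dimensional in each degree, such that
\[
\Delta^2=0,\quad A\Delta=\Delta A,\quad \Delta H(i)\subset\bigoplus_{j>i}H(j),\quad AH(i)\subset\bigoplus_{j\ge i}H(j).
\]
We regard $H$ and $\ker\Delta/\im\Delta$ as $\KK[z]$-modules through $A$, and $H(i)$ as a $\KK[z]$-module through the corresponding diagonal block of $A$.
\end{defn}

\begin{thm}\label{thm:pair}
Let $\{M_i\mid i\in\PP\}$ be a Morse decomposition of $S$ into sets of finite type. Then $S$ is of finite type, and there is a connection matrix pair over $\PP$ with $H(i)\cong C^*(M_i)$ and $\ker\Delta/\im\Delta\cong C^*(S)$ as graded modules.
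\end{thm}
\begin{proof}
Let $(D,d)$ be the complex of compactly supported Alexander--Spanier cochains of $\cW(S)$. For an upper set $I$, let $D_I$ consist of the cochains supported in $\cW_I$. The Alexander--Spanier sheaves are fine. Hence $I\mapsto D_I$ carries unions to sums and intersections to intersections, and for $I'\subset I$ the complex $D_I/D_{I'}$ computes $H_c^*(\cW_I\setminus\cW_{I'})$ (cf.\ \cite{Br}). The cochain map $\theta^\#$ preserves every $D_I$.

Choose a graded complement $D(i)$ of $D_{\{j>i\}}$ in $D_{\{j\ge i\}}$. Removing minimal elements one at a time, we get $D_I=\bigoplus_{i\in I}D(i)$ for every $I$. Write $d=d_0+\delta$, where $d_0$ is block diagonal and $\delta$ strictly increases the index in $\PP$. Let $H(i)$ be the cohomology of $(D(i),d_0)$. By Proposition \ref{prop:strata} it equals $H_c^*(\cW(M_i))$.

Since $\KK$ is a field, there are block diagonal cochain maps $\iota\colon(H,0)\to(D,d_0)$ and $\varpi\colon(D,d_0)\to(H,0)$ inducing the identity in cohomology, and a block diagonal homotopy $h$ with $1-\iota\varpi=d_0h+hd_0$, $h^2=0$, $h\iota=0$ and $\varpi h=0$. The maps $h\delta$ and $\delta h$ are nilpotent. By the homological perturbation lemma (cf.\ \cite{Cr}), $\Delta:=\varpi\delta(1+h\delta)^{-1}\iota$ is a differential, and
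\[
\iota':=(1+h\delta)^{-1}\iota,\qquad\varpi':=\varpi(1+\delta h)^{-1}
\]
are mutually inverse homotopy equivalences between $(H,\Delta)$ and $(D,d)$.

Put $A:=\varpi'\theta^\#\iota'$. This is a cochain map, and the formulas show that $\Delta$ and $A$ are triangular as required. The $i$-th diagonal block of $A$ is $\theta^*$ on $H_c^*(\cW(M_i))$. On $\ker\Delta/\im\Delta$ the map $A$ is conjugate to $\theta^*$ on $H_c^*(\cW(S))$. All assertions now follow from Theorem \ref{thm:unstable}.
\end{proof}

\section{Morse equation}\label{sec:Morse}
In the next two lemmas $R$ is a discrete valuation ring with uniformizer $\pi$ and field of fractions $\FF$.

\begin{lem}\label{lem:Schubert}
Let $\Lambda'\subset\Lambda$ be $R$-lattices in $\FF^m$ with $\Lambda/\Lambda'$ of type $\mu$. For a subspace $W$ put $\ell_W:=\ell\bigl((W\cap\Lambda)/(W\cap\Lambda')\bigr)$. Let $b_1,\dots,b_m$ be a basis of $\Lambda$ such that the vectors $\pi^{\mu(k)}b_k$ form a basis of $\Lambda'$.
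\begin{itemize}
\item[(i)] If $W$ is in position $J$ for $b_1,\dots,b_m$, then $\ell_W\ge\sum_{k\in J}\mu(k)$.
\item[(ii)] If $W$ is in position $J$ for $b_m,\dots,b_1$, then $\ell_W\le\sum_{k\in J}\mu(m+1-k)$.
\end{itemize}
\end{lem}
\begin{proof}
In (i), let $k=J(a)$ and $W'=W\cap\langle b_1,\dots,b_k\rangle$. Then $\dim W'\ge a$ and $W'\cap\Lambda'\subset\pi^{\mu(k)}(W'\cap\Lambda)$. So $(R/\pi^{\mu(k)}R)^a$ is a subquotient of $(W\cap\Lambda)/(W\cap\Lambda')$, and the $a$-th part of the type of the latter is at least $\mu(k)$. Summing over $a$ gives (i).

For (ii), apply (i) to $\pi^c\Lambda\subset\Lambda'$ with $c\ge\mu(1)$. This yields $c|J|-\ell_W\ge\sum_{k\in J}(c-\mu(m+1-k))$.
\end{proof}

The next lemma is the main algebraic step. It converts the pattern of zero blocks of a homomorphism into Littlewood--Richardson conditions with the same pattern.

\begin{lem}\label{lem:key}
Let $G$ be a bipartite graph whose classes $U$ and $V$ are linearly ordered. Put $L=\bigoplus_{u\in U}R^m$ and $E=\bigoplus_{v\in V}(\FF/R)^m$, and denote partial sums by $L_{\ge u}$, $E_{>v}$, and so on. Let $\phi\colon L\to E$ be a homomorphism whose block $\phi_{vu}$ vanishes unless $uv$ is an edge. Let $\alpha_u$ and $\beta_v$ be the types of
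\[
\phi(L_{\ge u})/\phi(L_{>u})\quad\text{and}\quad(\im\phi\cap E_{\ge v})/(\im\phi\cap E_{>v}),
\]
respectively. Then the family $(\alpha_u,\beta_v)$ is balanced on $G$.
\end{lem}
\begin{proof}
Lift $\phi$ to a matrix $\Phi$ over $\FF$ with the same zero blocks. Put
\[
L':=\bigoplus_{v\in V}R^m,\qquad Z:=L\cap\Phi^{-1}(L'),\qquad B:=L'+\Phi(L).
\]
For a submodule $K$ of an ordered sum of copies of $\FF^m$, let $\gr_wK\subset\FF^m$ consist of the $w$-th components of those elements of $K$ whose earlier components vanish. For $K'\subset K$ we have $\ell(K/K')=\sum_w\ell(\gr_wK/\gr_wK')$. The modules $R^m/\gr_uZ$ and $\gr_vB/R^m$ have types $\alpha_u$ and $\beta_v$.

We verify condition (ii) of Theorem \ref{thm:BVW}. The equality follows from $L/Z\cong B/L'$. Let $(J_w)$ be an intersecting family. At $u$ take the basis of Lemma \ref{lem:Schubert}(i) for $\gr_uZ\subset R^m$. At $v$ take the basis of Lemma \ref{lem:Schubert}(ii) for $R^m\subset\gr_vB$. We may assume that there are subspaces $W_w\subset\FF^m$ in positions $J_w$ for these bases with $\Phi_{vu}W_u\subset W_v$.

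Indeed, the scheme of pairs $((\Phi_{vu}),(W_w))$ satisfying these conditions for the standard bases is defined over $\ZZ$ and is projective over the affine space of matrices. Its image is closed and contains all complex points, hence the generic point. So the image is the whole affine space over $\ZZ$, and the required subspaces exist over a finite extension of $\FF$. Extend the valuation to that field. The new valuation ring is discrete and flat over $R$. Passing to it commutes with the formation of $Z$, $B$ and $\gr$, keeps the chosen bases adapted, and multiplies all parts of $\alpha_u$ and $\beta_v$ by the ramification index. This does not affect \eqref{eq:Horn}.

Put $W=\bigoplus_uW_u$ and $W'=\bigoplus_vW_v$. By the assumption on zero blocks, $\Phi W\subset W'$. Thus $\Phi$ induces an injection
\[
(W\cap L)/(W\cap Z)\longrightarrow(W'\cap B)/(W'\cap L').
\]
We have $\gr_u(W\cap L)=W_u\cap R^m$ and $\gr_u(W\cap Z)\subset W_u\cap\gr_uZ$. By Lemma \ref{lem:Schubert}(i), the domain has length at least $\sum_u\sum_{k\in J_u}\alpha_u(k)$. Similarly, $\gr_v(W'\cap L')=W_v\cap R^m$ and $\gr_v(W'\cap B)\subset W_v\cap\gr_vB$. By Lemma \ref{lem:Schubert}(ii), the codomain has length at most $\sum_v\sum_{k\in J_v}\beta_v(m+1-k)$. This proves \eqref{eq:Horn}.
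\end{proof}

\begin{thm}\label{thm:Morse}
Let $F\colon X\mto X$ be determined by a morphism, and let $\{M_i\mid i\in\PP\}$ be a Morse decomposition of an isolated invariant set $S$, with any admissible ordering. Assume that the Morse sets are of finite type, as is the case when $X$ is a Euclidean neighborhood retract. Then $S$ is of finite type. For every monic irreducible $\pi\in\KK[z]$ there are partitions $\eta_i^q$ and $\kappa_{ij}^q$, where $q\ge0$ and $i<j$, such that
\begin{equation}\label{eq:Morse}
\lambda_\pi^q(M_i)\in\eta_i^q\otimes\bigotimes_{j>i}\kappa_{ij}^q\otimes\bigotimes_{j<i}\kappa_{ji}^{q-1},
\qquad
\lambda_\pi^q(S)\in\bigotimes_{i\in\PP}\eta_i^q
\end{equation}
for all $i$ and $q$. Here $\kappa_{ji}^{-1}$ is the empty partition.
\end{thm}
\begin{proof}
Take the pair given by Theorem \ref{thm:pair}, with its submodules $H_I=\bigoplus_{i\in I}H(i)$ for upper sets $I$. Put $R=\KK[z]_{(\pi)}$ and replace all modules by their $\pi$-primary components. This operation is exact. In particular, we still have identifications $H_I/H_{I\setminus\{i\}}=H(i)$ for $i$ minimal in $I$, compatible with inclusions of upper sets.

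Choose a linear extension $\preceq$ of the ordering. For a submodule $K\subset H^q$ put
\[
\gr_iK:=(K\cap H_{\succeq i})/(K\cap H_{\succ i})\subset H^q(i).
\]
Let $B^q\subset Z^q\subset H^q$ be the coboundaries and the cocycles of $\Delta$. Let $\beta_i^q$, $\eta_i^q$ and $\alpha_i^q$ be the types of
\[
\gr_iB^q,\qquad\gr_iZ^q/\gr_iB^q,\qquad H^q(i)/\gr_iZ^q\cong\Delta H^q_{\succeq i}/\Delta H^q_{\succ i}.
\]
The modules in the middle are the successive quotients of the induced filtration of $Z^q/B^q$. Theorem \ref{thm:GK} gives
\[
\lambda_\pi^q(M_i)\in\beta_i^q\otimes\eta_i^q\otimes\alpha_i^q,\qquad\lambda_\pi^q(S)\in\bigotimes_i\eta_i^q .
\]
As $\beta_i^0$ is empty, it remains to find, for each $q$, partitions $\kappa_{ij}^q$ with
\begin{equation}\label{eq:kappa}
\alpha_i^q\in\bigotimes_{j>i}\kappa_{ij}^q,\qquad\beta_j^{q+1}\in\bigotimes_{i<j}\kappa_{ij}^q .
\end{equation}
Note that these products refer to the partial ordering, not to $\preceq$.

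Fix $q$ and a large $m$. Lift an epimorphism $R^m\to H^q(i)$ to a homomorphism $\epsilon_i\colon R^m\to H^q_{\ge i}$. Together these define $\epsilon\colon L\to H^q$, where $L=\bigoplus_iR^m$, and $\epsilon(L_{\succeq i})=H^q_{\succeq i}$.

Dually, $H^{q+1}(j)=H^{q+1}_{\not<j}/H^{q+1}_{\not\le j}$ embeds in the injective module $(\FF/R)^m$. Extend this embedding to a homomorphism $\iota_j\colon H^{q+1}\to(\FF/R)^m$ vanishing on $H^{q+1}_{\not\le j}$. Together these define $\iota\colon H^{q+1}\to E$, where $E=\bigoplus_j(\FF/R)^m$. The map $\iota$ preserves the filtrations given by $\preceq$ and is injective on their successive quotients. Hence it is injective, and $\iota^{-1}(E_{\succeq j})=H^{q+1}_{\succeq j}$.

Put $\phi:=\iota\Delta\epsilon$. If $i\not<j$, then $\Delta H_{\ge i}\subset H_{>i}\subset H_{\not\le j}$, so $\phi_{ji}=0$. Apply Lemma \ref{lem:key} to the graph on two copies of $\PP$, each ordered by $\preceq$, in which $i$ in the first copy is joined to $j$ in the second when $i<j$. By the properties of $\epsilon$ and $\iota$, the partitions in that lemma are $\alpha_i^q$ and $\beta_j^{q+1}$. Its conclusion is \eqref{eq:kappa}.
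\end{proof}

Put $Q_{ij}(t):=\sum_\pi\deg\pi\sum_q|\kappa_{ij}^q|\,t^q$, where $\kappa_{ij}^q$ depends on $\pi$. Taking sizes in \eqref{eq:Morse}, we recover \eqref{eq:classical} with $Q=\sum_{i<j}Q_{ij}$. If the theorem is applied to $\le_F$, then $Q_{ij}\neq0$ implies that a chain of connecting solutions leads from $M_j$ to $M_i$.

To eliminate the auxiliary partitions, let $G(\PP,d)$ be the graph with vertices $(i,q)$ and $(S,q)$, for $i\in\PP$ and $0\le q\le d$. We join $(i,q)$ to $(S,q)$, and also to $(j,q+1)$ whenever $i<j$ and $q<d$. The graph is bipartite: the class $U$ consists of the vertices $(i,q)$ with $q$ even and $(S,q)$ with $q$ odd. If the indices vanish in degrees above $d$, then \eqref{eq:Morse} says exactly that the partitions $\lambda_\pi^q(M_i)$ and $\lambda_\pi^q(S)$ are balanced on $G(\PP,d)$. Theorem \ref{thm:BVW} gives the following Morse inequalities.

\begin{cor}\label{cor:ineq}
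In the setting of Theorem \ref{thm:Morse}, assume that the indices vanish in degrees above $d$, and that the partitions $\lambda_\pi^q(M_i)$ and $\lambda_\pi^q(S)$ have at most $m$ nonzero parts. Then these partitions satisfy
\begin{equation}\label{eq:Euler}
\sum_{i,q}(-1)^q|\lambda_\pi^q(M_i)|=\sum_q(-1)^q|\lambda_\pi^q(S)|
\end{equation}
and all the inequalities \eqref{eq:Horn} for $G(\PP,d)$. Together, these conditions are equivalent to the solvability of \eqref{eq:Morse}.\qed
\end{cor}

\begin{ex}
Choose integers $0\le k_w\le m$ with $k_v\ge\min\{m,\sum_uk_u\}$ for each $v\in V$, where $u$ runs over the neighbors of $v$. The sets $J_u=\{1,\dots,k_u\}$ and $J_v=\{m-k_v+1,\dots,m\}$ form an intersecting family. Hence
\[
\sum_{u\in U}\bigl(\lambda_u(1)+\dots+\lambda_u(k_u)\bigr)\le\sum_{v\in V}\bigl(\lambda_v(1)+\dots+\lambda_v(k_v)\bigr).
\]
The roles of $U$ and $V$ may be exchanged. The strong Morse inequalities for $\pi$ are the case in which $k_w=m$ up to some degree and $k_w=0$ above it. Other choices compare the largest Jordan blocks.
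\end{ex}

\begin{ex}
Suppose that $n=3$, all eigenvalues equal $1$, and the nonempty partitions are
\[
\lambda^1(M_1)=(2),\qquad\lambda^1(M_2)=\lambda^2(M_3)=\lambda^1(S)=(1,1).
\]
Then $Q(t)=2t$ in \eqref{eq:classical}. The dimensions force a connection from $M_3$ to one of $M_1$ and $M_2$, without telling which. Apply Theorem \ref{thm:Morse} to $\le_F$. Both $\eta_1^1$ and $\kappa_{13}^1$ are contained in $(2)$ and in $(1,1)$, and their sizes add up to $2$. Hence $\kappa_{13}^1=(1)$, and then $\kappa_{23}^1=(1)$. So chains of connecting solutions lead from $M_3$ to both $M_1$ and $M_2$.
\end{ex}

No finiteness assumption is stated in \cite[Theorem 5.2]{B2022}. The next example shows that one is needed, even if all the Leray reductions are finite dimensional.

\begin{ex}
Let $\Sigma=\{0,1\}^{\NN}$ with the one-sided shift $s$ and its fixed points $\bar0$ and $\bar1$. Put
\[
X=(\Sigma\times\{1\})\cup(\{\bar0,\bar1\}\times[0,1]),\qquad F(w,y)=(s(w),y^2).
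\]
The sets $M_1=\{\bar0,\bar1\}\times\{0\}$ and $M_2=\Sigma\times\{1\}$ form a Morse decomposition of $S=X$, and $p(t,M_1)=2$. The cohomology of $X$ is the space of locally constant functions on $\Sigma$, in degree $0$. The map $s^*$ is injective on it, and only the constants lie in the images of all its powers. Thus $p(t,S)=1$. The cohomology of the weak index pair $(\{y\ge\frac12\},\{y=\frac12\})$ for $M_2$ is the subspace of functions vanishing at $\bar0$ and $\bar1$, with index map $s^*$. Thus $p(t,M_2)=0$. The equation $2=1+(1+t)Q(t)$ has no solution with nonnegative coefficients.
\end{ex}

\section{Completeness of the Morse relations}\label{sec:complete}
In this section we prove the converse of Theorem \ref{thm:Morse} for the ordering $[n]:=\{1<\dots<n\}$. We begin with its algebraic part.

\begin{lem}\label{lem:algebra}
Let $(\lambda_w)$ be balanced on $G([n],d)$. Then there is a finite dimensional connection matrix pair over $[n]$, concentrated in degrees $0,\dots,d$, in which $A$ is nilpotent, with Jordan type $\lambda_{(i,q)}$ on $H^q(i)$ and $\lambda_{(S,q)}$ on the $q$-th cohomology of $\Delta$.
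\end{lem}
\begin{proof}
Let $R=\KK[z]_{(z)}$, and let $(\kappa_e)$ be partitions on the edges which balance $(\lambda_w)$. Denote by $\cS^q$ the set of edges joining some $(i,q)$ to $(S,q)$, and by $\cB^{q+1}$ the set of edges joining some $(i,q)$ to some $(j,q+1)$. The sets $\cB^0$ and $\cB^{d+1}$ are empty. List the edges in the order $\cS^0,\cB^1,\cS^1,\cB^2,\dots$. Within $\cS^q$ use the decreasing order of $i$, and within $\cB^{q+1}$ the decreasing lexicographic order of $(i,j)$.

For each edge $e$ fix a nonsingular square matrix $g_e$ over $R$ whose cokernel has type $\kappa_e$. By Theorem \ref{thm:GK}, a module of type $\lambda_w$ has an increasing filtration whose quotients have the types $\kappa_e$, $e\ni w$, in the listed order. It is therefore the cokernel of a block upper triangular matrix $g_w$ with diagonal blocks $g_e$, $e\ni w$. Two edges share at most one vertex. So there is a block upper triangular matrix $g$, indexed by all edges, which has every $g_w$ as a principal submatrix and whose other blocks vanish.

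For a set $\cE$ of edges, let $D(\cE)$ be the cokernel of the corresponding principal submatrix of $g$. Call $\cE'\subset\cE$ \emph{initial} if, with each of its edges $e'$, it contains all edges of $\cE$ which precede $e'$ and share a vertex with it. All principal block submatrices are nonsingular, so for an initial subset the snake lemma gives an exact sequence
\[
0\to D(\cE')\to D(\cE)\to D(\cE\setminus\cE')\to0 .
\]

Put $\cE^q:=\cB^q\cup\cS^q\cup\cB^{q+1}$ and $H^q:=D(\cE^q)$. Let $A$ be multiplication by $z$. Let $\Delta$ be the projection $H^q\to D(\cB^{q+1})$ followed by the inclusion into $H^{q+1}$. Then $\Delta^2=0$, and the $q$-th cohomology is $D(\cS^q)$, which has type $\lambda_{(S,q)}$.

Each edge of $\cE^q$ contains exactly one vertex $(i,q)$ with $i\in[n]$; call $i$ its level. If two edges of $\cE^q$ of different levels share a vertex, then they belong to the same one of the sets $\cB^q$, $\cS^q$, $\cB^{q+1}$, and the edge of higher level comes first. Hence the edges of level at least $i$ form an initial subset, which defines a submodule $H^q_{\ge i}$. The quotient $H^q_{\ge i}/H^q_{\ge i+1}$ is the cokernel of $g_{(i,q)}$. An edge of $\cB^{q+1}$ has a higher level in $\cE^{q+1}$ than in $\cE^q$, so $\Delta H_{\ge i}\subset H_{\ge i+1}$. Splitting this filtration over $\KK$ finishes the proof.
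\end{proof}

\begin{thm}\label{thm:complete}
Let $\KK$ be a prime field. Let $V_1,\dots,V_n,V$ be finite dimensional graded $\KK$-spaces with automorphisms, concentrated in positive degrees. The following are equivalent:
\begin{itemize}
\item[(i)] some map $F\colon X\mto X$ determined by a morphism has an isolated invariant set $S$ with a Morse decomposition $\{M_i\mid i\in[n]\}$ into sets of finite type such that $C^*(M_i)\cong V_i$ and $C^*(S)\cong V$;
\item[(ii)] the same holds for a single valued continuous map on a compact metric space $X$;
\item[(iii)] for every $\pi$, the relations \eqref{eq:Morse} are solvable for the types of the $\pi$-primary components of $V_i^q$ and $V^q$;
\item[(iv)] for every $\pi$, these types satisfy \eqref{eq:Euler} and the inequalities \eqref{eq:Horn} for $G([n],d)$, where $d$ bounds the degrees and $m$ the numbers of parts.
\end{itemize}
If $\KK$ is finite, or if $\KK=\QQ$ and all eigenvalues are algebraic integers, then $X$ in {\rm(ii)} can be taken to be a compact polyhedron.
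\end{thm}
\begin{proof}
Clearly (ii) implies (i). Theorem \ref{thm:Morse} shows that (i) implies (iii), and (iii) is equivalent to (iv) by Theorem \ref{thm:BVW}. Assume (iii).

\emph{Step 1. A chain complex.} For each $\pi$ that occurs, let $(H_\pi,\Delta_\pi,A_\pi)$ be given by Lemma \ref{lem:algebra}. On $H_\pi\otimes_\KK\KK[z]/(\pi)$ put
\[
\Delta:=\Delta_\pi\otimes1,\qquad A:=cA_\pi\otimes1+1\otimes z,
\]
with a nonzero $c\in\KK$. Since $\pi$ is separable, $\pi(A)$ is the product of $A_\pi\otimes1$ and a commuting invertible operator. Hence, on each $H^q(i)$ and on the cohomology, the type of $A$ at $\pi$ is the Jordan type of $A_\pi$. The direct sum over $\pi$ is a connection matrix pair with $H(i)\cong V_i$ and $\ker\Delta/\im\Delta\cong V$.

Its dual is a chain complex $(K,\partial)$ in positive degrees, filtered by subcomplexes $0=K^{(0)}\subset\dots\subset K^{(n)}=K$, with a filtered chain automorphism $a$. In Steps 2 and 3 we construct compact metric spaces $\{*\}=Y_0\subset\dots\subset Y_n$ and a continuous map $f\colon Y_n\to Y_n$ preserving each of them, such that
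\begin{equation}\label{eq:Y}
(H^*(Y_i,Y_{i-1}),f^*)\cong V_i,\qquad(H^*(Y_n,Y_0),f^*)\cong V .
\end{equation}

\emph{Step 2. The polyhedral cases.} By the normal form of filtered complexes (cf.\ \cite{Ba94}), $K$ has a homogeneous basis $\mathcal Z\sqcup\mathcal D$, adapted to the filtration, such that $\partial$ vanishes on $\mathcal Z$ and maps $\mathcal D$ injectively into $\mathcal Z$. We regard $\partial$ as an integer matrix. We claim that $a$ may be assumed to come from a filtered integer matrix $\tilde a$ commuting with $\partial$.

If $\KK$ is finite, note that $a\partial=\partial a$ only says that certain entries of $a$ are equal and certain entries vanish. So it suffices to lift all entries by one section $\KK\to\ZZ$ which sends $0$ to $0$. If $\KK=\QQ$ and every $\pi$ has integer coefficients, take the normal form basis of the dual of each $H_\pi$ and tensor it with the dual of the monomial basis of $\QQ[z]/(\pi)$. Then $a$ is integral once $c$ clears the denominators of the $A_\pi$.

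Let $Y_n$ be the wedge of spheres $S_b$ of dimensions $\deg b$, $b\in\mathcal Z$, with the reduced cone $D_e$ over $S_{\partial e}$ attached for each $e\in\mathcal D$. Let $Y_i$ consist of the base point and the cells belonging to $K^{(i)}$. On $S_b$, let $f$ be a pointed map with degrees $\tilde a_{b'b}$ into the wedge of those $S_{b'}$ for which $\tilde a_{b'b}\ne0$. As $\tilde a\partial=\partial\tilde a$, the sphere $S_{\partial e}$ is mapped into the boundaries of those $D_{e'}$ for which $\tilde a_{e'e}\neq0$. To define $f$ on $D_e$, pinch off a sphere at the base point. Map the remaining ball by the cone of $f|S_{\partial e}$, and map the sphere with degrees $\tilde a_{b'e}$ into the wedge of those $S_{b'}$ for which $\tilde a_{b'e}\neq0$. Then $f$ preserves each $Y_i$ and induces $\tilde a$ on cellular chains. This gives \eqref{eq:Y}.

\emph{Step 3. The general case over $\QQ$.} We first construct a functor $T$ from finite dimensional $\QQ$-spaces to pointed compact metrizable spaces such that $T(0)$ is a point and the reduced cohomology of $T(E)$ is naturally the dual space $E^*$, placed in degree $1$.

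Let $\mathfrak n$ be a finite dimensional nilpotent Lie algebra over $\QQ$. The lattices $\Lambda$ of the simply connected group $\exp(\mathfrak n\otimes\RR)$ which lie in $\exp\mathfrak n$ are cocompact and mutually commensurable. There are countably many of them, and every finite subset of $\exp\mathfrak n$ lies in one (cf.\ \cite[Chapter II]{Ra}). Consequently $\varprojlim_\Lambda\exp(\mathfrak n\otimes\RR)/\Lambda$ is a pointed compact metrizable space, functorial in $\mathfrak n$. Its first rational cohomology is $(\mathfrak n/[\mathfrak n,\mathfrak n])^*$. By Nomizu's theorem \cite{No}, its real cohomology is the Lie algebra cohomology of $\mathfrak n\otimes\RR$.

Let $T(E)$ be the inverse limit of these spaces for the free nilpotent Lie algebras on $E$ of class $r$, as $r\to\infty$. Their Chevalley--Eilenberg complexes are graded by weight. In weights at most $r$ they agree with the complex of the free Lie algebra, which has no cohomology above degree $1$. By continuity, $T$ has the required properties.

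Now define $Y(K)$ by starting with $T(K_1)$ and attaching $T(K_q)\times\triangle^{q-1}$ for $q=2,3,\dots,d$, where $\triangle^{q-1}$ is a simplex. The part over the zeroth facet is attached by $T(\partial)\times\mathrm{id}$. The parts over the other facets, and $\{*\}\times\triangle^{q-1}$, are sent to the base point. These rules agree on intersections, because $T(\partial)T(\partial)$ is constant. The $q$-th stage modulo the preceding one is the $(q-1)$-fold suspension of $T(K_q)$. Its reduced cohomology is $K_q^*$ in degree $q$, and the connecting maps are $\pm\partial^*$.

The construction is functorial in $K$. A subcomplex $K'$ gives a closed subspace, because linear injections have left inverses. As for cellular cohomology, $H^*(Y(K),Y(K'))$ is naturally the cohomology of $(K/K')^*$. Hence $Y_i:=Y(K^{(i)})$ and $f:=Y(a)$ satisfy \eqref{eq:Y}.

\emph{Step 4. The dynamical system.} Let $h$ be a homeomorphism of the real interval $[0,n]$ which fixes the integers and satisfies $h(\xi)<\xi$ elsewhere. Put
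\[
X:=\bigcup_{i=0}^nY_i\times[i,n],\qquad F(y,\xi):=(f(y),h(\xi)).
\]
In the cases of Step 2 the space $X$ is a polyhedron. Write $X_J$ for the part of $X$ with $\xi\in J$. For $1\le i\le j\le n$ the set $N_{ij}:=X_{[i-1/2,\,j+3/4]}$ is an isolating neighborhood, since its full solutions lie in $X_{[i,j]}$. It contains the weak index pair $(X_{[i-1/2,\,j+1/2]},X_{\{i-1/2\}})$.

By excision, the index map is conjugate to $F^*$ on the cohomology of the positively invariant pair $(X_{[0,\,j+1/2]},X_{[0,\,i-1/2]})$. The projections $X_{[0,\,k+1/2]}\to Y_k$ are homotopy equivalences which intertwine $F$ and $f$. So the index map is conjugate to $f^*$ on $H^*(Y_j,Y_{i-1})$. By \eqref{eq:Y}, the sets $M_i:=\Inv N_{ii}$ and $S:=\Inv N_{1n}$ are of finite type and have the prescribed indices.

Along a full solution in $S$, the coordinate $\xi$ is either a constant integer $i$, or decreases from some $i$ to $i-1\ge1$. In the first case the solution lies in $M_i$. In the second its limit sets lie in $M_i$ and $M_{i-1}$. Thus the sets $M_i$ form a Morse decomposition of $S$, and (ii) holds.
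\end{proof}

The restriction to positive degrees cannot be omitted. If $S$ is of finite type, then $C^0(S)=H_c^0(\cW(S))$ has a basis consisting of the characteristic functions of the minimal nonempty compact open sets, and $\theta^*$ permutes this basis. Since \eqref{eq:Morse} is invariant under raising all degrees by one, every finite dimensional solution is realized after such a shift. We do not determine here the additional conditions which arise in degree zero.

Finally, we show that the restriction to linear orderings is also necessary.

\begin{prop}
Let $\KK$ be a prime field, and suppose that $\PP$ is not linearly ordered. Then the families of partitions realized by Morse decompositions of finite type with admissible ordering $\PP$ are not the integer solutions of any system of linear inequalities, even for indices concentrated in degree $1$.
\end{prop}
\begin{proof}
Take incomparable $i,j\in\PP$. Consider unipotent indices concentrated in degree $1$, and let the indices of the other Morse sets vanish. The triples
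\[
(\lambda^1(M_i),\lambda^1(M_j),\lambda^1(S))=((2),\emptyset,(2))\quad\text{and}\quad(\emptyset,(2),(2))
\]
are realized by disjoint unions of systems given by Theorem \ref{thm:complete} with $n=1$. Their midpoint $((1),(1),(2))$ is not realized. Indeed, the pair in Theorem \ref{thm:pair} would have $\Delta=0$ and a block diagonal $A$, so that $\lambda^1(S)=(1,1)$.
\end{proof}

\end{document}
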